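\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Distribution of the entanglement entropy under induced measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean entanglement entropy $H$ of a random pure state of an $N\times N$ system behaves as $\ln N-1/2$. We determine the entire distribution of $H$ for large $N\times K$ systems, uniformly in $K\ge N$. We prove that the cumulant generating function of $NK(\ln N-H)$ equals $N^2$ times an explicit function, up to an error not exceeding one, in a complex disc whose radius has the optimal order $1/\ln N$. This gives the asymptotics of all cumulants and proves a conjecture of Wei. For the Hilbert--Schmidt measure the $k$-th cumulant, $k\ge2$, behaves as $(-1)^k(2k-3)!!\,N^{2-2k}/[2k(k-1)]$. We also obtain an Edgeworth expansion of arbitrary order in total variation, the exact rate in the central limit theorem conjectured by O'Rourke and Wei, and the asymptotics of both tails up to $o(N/\ln N)$ standard deviations.
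\end{abstract}

\maketitle

\section{Introduction}

Random pure states serve as a reference with which the entanglement of chaotic systems and of quantum circuits is compared. The average alone is not sufficient for such a comparison. To decide whether an observed deviation is significant, one needs the probability distribution of the entanglement.

Consider a uniformly distributed pure state on ${\cal H}_N\otimes{\cal H}_K$, with $N\le K$. Its reduced density matrix $\varrho$ follows the induced measure $P_{N,K}$ \cite{LP,ZS}, and its entanglement is $H=-{\rm Tr}\,\varrho\ln\varrho$. \.Zyczkowski and Sommers \cite{ZS} identified $P_{N,N}$ with the Hilbert--Schmidt measure and showed that in this case $\av H=\ln N-1/2+O(\ln N/N)$. The exact mean for all dimensions is given by the formula of Page \cite{Page,PageProofs}.

Higher cumulants $\kappa_k(H)$ were found one at a time, for $k=2$ \cite{Var}, $k=3$ \cite{BD,Wei} and $k=4$ \cite{HWC}. Huang and Wei \cite{HW} then gave an algorithm which produces the exact formula for any prescribed $k$. Its output is a sum of polygamma terms which largely cancel, so it does not display the size of a general cumulant. Two conjectures were stated in \cite{Wei} for the limit in which $N/K$ is fixed. The first, due to O'Rourke and Wei, says that the standardized entropy becomes Gaussian. The second and stronger one says that $\kappa_k(H)$ is exactly of order $K^{2-2k}$ for every $k\ge4$.

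The standard rigorous result on the tails is the inequality of Hayden, Leung and Winter \cite{HLW}, in which a deviation $\epsilon$ has an exponent of order $NK\epsilon^2/\ln^2N$. Large deviation functions were computed, without error estimates, by the Coulomb gas method \cite{NMV,FFPPY}. General theorems on linear statistics \cite{BS,Cha} offer a route to the Gaussian limit itself. The finer expansions of \cite{BG}, however, require a potential analytic near the spectrum, while for $N=K$ the spectrum reaches the singularity of $x\ln x$.

In this work we derive a single formula which covers all these questions:
\[
\ln\big\langle e^{\,tNK(\ln N-H)}\big\rangle=N^2\Lambda_{N/K}(t)+r(t),\qquad |r(t)|\le1\quad\text{for complex } |t|\le\frac{\delta}{\ln N}.
\]
The function $\Lambda$ is explicit, $\delta>0$ is an absolute constant, and the dimensions $2\le N\le K$ are arbitrary. The formula implies both conjectures. It also leads to the corrections of all orders to the Gaussian law, and to tail probabilities with a vanishing relative error.

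Our starting point is the Toda equation. Huang, Wei, Wei and Forrester \cite{HWWF} recently combined its linearization with a scaling identity to rederive mean entropies, and suggested this as a route to higher cumulants. We keep the full nonlinear equation and compare its solution with that of its continuum limit. The new step is to control the difference, in all orders at once, by a maximum principle in the variable $N$. This argument is not affected by the singularity at the edge of the spectrum.

Section II collects the known facts we need and defines $\Lambda$. The formula above is proved in Section III. Its consequences are drawn in Section IV, and Section V lists some open problems. Auxiliary estimates are proved in two appendices.

\section{Entropy of the reduced density matrix}

\subsection{Induced measures and the Laguerre ensemble}

We write
\begin{equation}
D=NK,\quad c=N/K,\quad \alpha=K-N,\quad X=\ln N-H\ge0,\quad m(t)=\av{e^{tDX}} .
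\end{equation}
The letters $C$ and $\delta$ denote large and small positive absolute constants, which may change from line to line. Any dependence on a parameter is shown by a subscript.

The measure $P_{N,K}$ has a density proportional to $(\det\varrho)^{\alpha}$ on the convex set of density matrices. It is realized by $\varrho=AA^\dagger/{\rm Tr}AA^\dagger$, where $A$ is an $N\times K$ matrix of independent standard complex Gaussian numbers, and $\av{{\rm Tr}\varrho^2}=(N+K)/(D+1)$ \cite{ZS}. The eigenvalues $x_j$ of $AA^\dagger$ have the Laguerre density
\begin{equation}
P_L(x)\propto\prod_{j<k}(x_j-x_k)^2\prod_jx_j^\alpha e^{-x_j}.
\label{lag}
\end{equation}
The trace $R=\sum_jx_j$ has the density $R^{D-1}e^{-R}/\Gamma(D)$ and is independent of the eigenvalues $\lambda_j=x_j/R$ of $\varrho$. For a scale $M>0$, to be chosen later, put
\begin{equation}
T=\sum_jx_j\ln\frac{x_j}{M}=RX+R\ln\frac{R}{NM},\qquad \ell=\ln\frac KM .
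\label{T}
\end{equation}
In terms of the digamma function $\psi$, Page's formula \cite{Page,PageProofs} reads
\begin{equation}
\av T=D\,[\psi(K+1)-\ln M]+\tfrac12N(N-1).
\label{page}
\end{equation}

\subsection{The limiting function}

For $0\le c\le1$ let $y(t)=t+O(t^2)$ be the solution of
\begin{equation}
t=(1-c)\frac{y}{1+y}+c\Big(y-\frac{y^2}{2}\Big),
\label{y}
\end{equation}
and define $\Lambda_c$ by
\begin{equation}
\Lambda_c(0)=0,\qquad\Lambda_c'(0)=\frac12,\qquad
\Lambda_c''(t)=\frac{y^2}{4t^2}\Big(1+\frac{1-c}{1+cy}\Big).
\label{Lambda}
\end{equation}
This function is analytic and bounded in a disc around the origin, uniformly in $c$. Its next derivatives are
\begin{equation}
\Lambda_c''(0)=\frac{2-c}{4},\qquad\Lambda_c'''(0)=\frac{4-5c+2c^2}{4}.
\label{low}
\end{equation}
In Appendix A we show that $\Lambda_c^{(k)}(0)>0$ for all $k\ge1$ and all $c\in[0,1]$.

The two extreme cases are elementary. One has $\Lambda_0=-\frac12\ln(1-t)$, as for a $\chi^2$ distribution. For $c=1$ one has $y=1-\sqrt{1-2t}$ and $y^2=2(y-t)$, so that
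\begin{equation}
\Lambda_1^{(k)}(0)=\frac{(2k-3)!!}{2k(k-1)},\qquad k\ge2 .
\label{one}
\end{equation}

\section{Generating function of the entropy}

\subsection{Toda equation}

Let us keep $\alpha$ and $M$ fixed and let $N=0,1,2,\dots$ vary, so that $K=N+\alpha$, $D$, $c$ and $\ell$ depend on $N$. Define
\begin{equation}
F_N(t,s)=\ln\av{e^{tT-(s-1)R}},\qquad F_0=0 .
\end{equation}
The average diverges for $t>0$. We therefore treat $F_N$ as a formal power series in $t$, whose coefficients are analytic for ${\rm Re}\,s>0$. An omitted argument $s$ means $s=1$.

Rescaling the variables $x_j$ in (\ref{lag}) gives
\begin{equation}
F_N(t,s)=-D\ln\zeta+F_N\Big(\frac t\zeta,\frac{s+t\ln\zeta}{\zeta}\Big).
\label{scal}
\end{equation}
This is equivalent to ${\cal D}F_N=-D$, where ${\cal D}=t\partial_t+(s-t)\partial_s$. Hence $\partial_sF_N=-(D+t\partial_tF_N)/(s-t)$ and $(s-t)\partial_s^2F_N=-\partial_t(t\partial_sF_N)$. At $s=1$ we obtain
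\begin{equation}
\partial_s^2F_N=\frac{D}{(1-t)^3}+{\cal L}F_N,\qquad
{\cal L}f=\frac{(t^2f')'}{(1-t)^2}+\frac{t^2f'}{(1-t)^3}.
\label{L}
\end{equation}

Up to normalization, $e^{F_N}$ is the Hankel determinant $\tau_N=\det(\mu_{i+j})_{i,j=0}^{N-1}$ of the moments of the weight $x^\alpha e^{-sx+tx\ln(x/M)}$. Since $\mu_{j+1}=-\partial_s\mu_j$, Jacobi's determinant identity gives the classical relation $\partial_s^2\ln\tau_N=\tau_{N+1}\tau_{N-1}/\tau_N^2$ (see e.g.\ \cite{HWWF}). Both sides equal $D$ at $(t,s)=(0,1)$. With $\Delta f_N=f_{N+1}-2f_N+f_{N-1}$ we thus have
\begin{equation}
\Delta F_N=\ln\big(\partial_s^2F_N/D\big),\qquad N\ge1 .
\label{toda}
\end{equation}
By (\ref{L}) this is a closed equation for the series $F_N(t)$.

\subsection{Solution of the continuum equation}

We now regard $N$ as continuous and solve (\ref{toda}) with $\partial_N^2$ in place of $\Delta$. Near $(t,s)=(0,1)$ define $g,u,v$ by
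\begin{equation}
g=s-t-t\ln(u/M),\qquad gu-tv=K,\qquad (g-t)v=N,
\label{guv}
\end{equation}
and put $\bar R=Nu-tv^2/2$. These are the usual Coulomb gas conditions for a spectrum with edges $(\sqrt u\pm\sqrt v)^2$, but this interpretation will not be needed.

Differentiation of (\ref{guv}) at fixed $t$ gives
\[
(g-t)\,du-t\,dv=dN-u\,ds,\qquad (g-t)\,dv-\frac{tv}{u}\,du=dN-v\,ds .
\]
Solving this system, and inserting its first equation into $d\bar R$, we find
\begin{equation}
\partial_su=-u\,\partial_Nv,\qquad\partial_sv=-v\,\partial_Nu,\qquad d\bar R=(u+v)\,dN-uv\,ds .
\label{hydro}
\end{equation}
The change of $(t,s)$ in (\ref{scal}) divides $g$ by $\zeta$ and multiplies $u,v,\bar R$ by $\zeta$. So ${\cal D}$ acts on $u,v,\bar R$ as multiplication by $-1$.

Define $G_N$ by
\begin{equation}
G_N(0,s)=-D\ln s,\qquad t\,\partial_tG_N=(s-t)\bar R-D .
\label{G}
\end{equation}
From ${\cal D}\bar R=-\bar R$ we get $\partial_t\partial_sG_N=-\partial_t\bar R$, and hence $\partial_sG_N=-\bar R$. It follows that $\partial_s^2G_N=uv$ and ${\cal D}G_N=-D$. In particular $G_N$ also obeys (\ref{scal}) and (\ref{L}).

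Consider $\Omega=\partial_N^2G_N-\ln(uv/D)$. By (\ref{hydro}), $\partial_s\Omega=0$. Moreover ${\cal D}\Omega=-\partial_N^2D+2=0$, so $\Omega$ does not depend on $t$ either. It vanishes at $t=0$, and therefore
\begin{equation}
\partial_N^2G_N=\ln Q_N,\qquad Q_N:=\partial_s^2G_N/D=uv/D .
\label{cont}
\end{equation}

To estimate these functions put $y=t/(g-t)$. Then
\begin{equation}
t=\frac{gy}{1+y},\quad u=\frac{K(1+cy)}{g},\quad v=\frac{N(1+y)}{g},\quad
\bar R=\frac Dg\Big[1+\frac c2y(1-y)\Big].
\label{par}
\end{equation}
At $s=1$ the first equation in (\ref{guv}) becomes $g=1-t-t\ell-t\ln[(1+cy)/g]$. By the implicit function theorem, $G_N/D$ and $\ln Q_N$ are analytic functions of $(t,t\ell,c)$, which vanish when $t=t\ell=0$. Consequently
\begin{equation}
|G_N(t)/D|\le1,\quad|\ln Q_N(t)|\le1\qquad\text{for }|t|\le\frac{\delta}{1+|\ell|},
\label{Gb}
\end{equation}
also for complex $N$ with $|c|\le7$. To first order, $G_N=(D\ell+N^2/2)\,t+O(t^2)$.

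Set $G_0=0$, and let $e_N=\Delta G_N-\ln Q_N$ be the error made by $G_N$ in the discrete equation. For $K\ge2$, Eq.~(\ref{cont}) gives
\[
e_N=\int_{-1}^1(1-|\theta|)\,(\ln Q_{N+\theta}-\ln Q_N)\,d\theta .
\]
With a smaller $\delta$, the bound (\ref{Gb}) holds in the complex disc of radius $3K/4$ around $N$. Cauchy's estimate of $\partial_N^2\ln Q_N$ then yields $|e_N|\le C/K^2$. For $K=1$ the same bound follows directly from (\ref{Gb}). Thus
\begin{equation}
|De_N(t)|\le C\qquad\text{for }|t|\le\frac{\delta}{1+|\ell|},\qquad e_N(0)=0 .
\label{eb}
\end{equation}

\subsection{Bound for the remainder}

Let $W_N=F_N-G_N=\sum_{k\ge1}w_k(N)t^k$. Equations (\ref{L}) and (\ref{toda}) give
\begin{equation}
D\,\Delta W_N=D\ln(1+P_N/D)-De_N,\qquad P_N={\cal L}W_N/Q_N .
\label{W}
\end{equation}
The first coefficient is known from (\ref{page}):
\begin{equation}
|w_1|=D\,\Big|\psi(K+1)-\ln K-\frac1{2K}\Big|\le\frac1{12}.
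\label{w1}
\end{equation}

For $k\ge2$ we need a crude bound as $N\to\infty$, with $\alpha$, $M$, $k$ fixed. The Gaussian Poincar\'e inequality in $L^k$ \cite{Pis} states that $\av{|T-\av T|^k}\le C_k\av{|\nabla T|^k}$, where the gradient refers to the entries of $A$. Here
\[
|\nabla T|^2=4\sum_jx_j[1+\ln(x_j/M)]^2\le C_{k,M}\big(N+R^{1+1/(2k)}\big).
\]
Hence $\kappa_k(T)=O(N^{k+1/2})$. By (\ref{Gb}) the $k$-th coefficient of $G_N$ is $O(N^2\ln^kN)$, so
\begin{equation}
w_k(N)=o(N^{k+1}).
\label{crude}
\end{equation}

Now fix the dimensions $N_0,K_0$ of interest and an order $n\ge2$. Choose
\[
\alpha=K_0-N_0,\quad M=K_0+n,\quad z_N=\frac{K+n}{M},\quad\omega_N=\max(z_N,1/z_N)^{1/4}.
\]
Then $\omega_{N_0}=1$, and $|\ell|\le\ln(1+n)+4\omega_N$ for all $N\ge1$. We write $f\ll\hat f$ if the moduli of the coefficients of the series $f$ are bounded by the coefficients of $\hat f$. By (\ref{Gb}), (\ref{eb}) and Cauchy's estimate there is a number $a=C\ln n\ge1$ such that, for all $N\ge1$,
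\begin{equation}
\frac1{Q_N}\ll\frac1{1-\sigma},\qquad De_N\ll\frac{\sigma}{1-\sigma},\qquad\text{where }\sigma=a\,\omega_Nt .
\label{maj}
\end{equation}

Define a universal series $\eta(\sigma)=\sum_{k\ge1}\eta_k\sigma^k$ by
\begin{equation}
\frac\eta4=\hat\eta-\eta+\frac{\hat\eta^2}{1-\hat\eta}+\frac{\sigma}{1-\sigma},\qquad\hat\eta=\frac{\eta}{(1-\sigma)^4}.
\label{eta}
\end{equation}
Its coefficients are positive, $\eta_1=4$, and $\eta_k\le C^k$ by the implicit function theorem. We show by induction that
\begin{equation}
k(k+1)\,|w_k(N)|\le\eta_k\,(a\,\omega_N)^k\qquad\text{for all }N\ge1,\ k\le n .
\label{ind}
\end{equation}
For $k=1$ this follows from (\ref{w1}). Suppose that it holds for all orders below $k$, and take the coefficient of $t^k$ in (\ref{W}).

The coefficient of $P_N$ equals $k(k+1)w_k$ plus terms containing only $w_j$ with $j<k$. Since $(1-t)^{-2}+t(1-t)^{-3}=(1-t)^{-3}$, Eqs.~(\ref{L}) and (\ref{maj}) bound these terms by the coefficient of $t^k$ in $\hat\eta-\eta$. The coefficient of $D\ln(1+P_N/D)-P_N$ also contains only lower orders. As $D\ge1$, it is bounded by that of $\hat\eta^2/(1-\hat\eta)$. In view of (\ref{eta}),
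\begin{equation}
|{\cal A}w_k|\le\tfrac14\eta_k(a\,\omega_N)^k,\qquad{\cal A}:=k(k+1)-D\Delta .
\label{A}
\end{equation}
The operator ${\cal A}$ is known from the theory of Laguerre moments \cite{CMOS,HWWF}. We need only its maximum principle: at a negative minimum of a sequence $f$ one has ${\cal A}f<0$.

We use two comparison sequences. The first is $U_N=z_N^{k/4}+z_N^{-k/4}$, which lies between $\omega_N^k$ and $2\omega_N^k$. Since $k\le n$, each of its two terms changes by a factor of at most $e^{1/4}$ when $N\ge1$ is shifted by at most one. Also $D\le(K+n-1)^2$. Bounding the second difference by the second derivative we get
\[
D|\Delta U_N|\le e^{1/4}\,\frac k4\Big(\frac k4+1\Big)U_N\le\frac{k(k+1)}2U_N ,
\]
so that ${\cal A}U_N\ge\frac12k(k+1)\omega_N^k$. The second sequence is $V_N=K(K+1)\cdots(K+k)$. It satisfies $\Delta V_N=k(k+1)V_N/[K(K+k)]$, so ${\cal A}V_N\ge0$.

For $\epsilon>0$ consider
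\[
f_N=\frac{\eta_ka^k}{2k(k+1)}\,U_N+\epsilon V_N\pm w_k(N).
\]
By (\ref{A}), ${\cal A}f_N\ge0$ for $N\ge1$. Further, $f_0\ge0$, and $f_N>0$ for large $N$ by (\ref{crude}). Thus $f_N\ge0$ everywhere. Letting $\epsilon\to0$ proves (\ref{ind}). At $N=N_0$ it gives
\begin{equation}
|w_k(N_0)|\le(C\ln n)^k\qquad\text{for }k\le n .
\label{wb}
\end{equation}

\subsection{Return to the fixed trace}

From now on $N=N_0\ge2$, and we drop this index. Note that $D\ge4$ and $|\ell|\le\ln(1+n)$.

By (\ref{T}), each coefficient of the series $e^{F(t,s)}$ is a Laplace transform with respect to $R$. It equals $s^{-D}$ times a polynomial in $1/s$ and $\ln s$, so it is integrable on vertical lines. Inversion at $R=D$ gives the identity of formal series
\[
e^{tD\ell}m(t)=\frac{\Gamma(D)}{2\pi iD^{D-1}}\int_{{\rm Re}\,s=1}e^{Ds+F(t,s)}\,ds .
\]
We substitute $s=\zeta-t\ln\zeta$ and keep the contour. To justify this order by order, take $s=\zeta-\varepsilon t\ln\zeta$. The $\varepsilon$-derivative of the transformed integrand is then the $\zeta$-derivative of a series whose coefficients vanish at infinity. Using (\ref{scal}) we arrive at
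\begin{equation}
e^{tD\ell}m(t)=B_D\int_{{\rm Re}\,\zeta=1}e^{D\Psi(\zeta)}\Big(1-\frac t\zeta\Big)e^{W(t/\zeta)}\,\frac{d\zeta}{i},
\label{inv}
\end{equation}
where $B_D=\Gamma(D)e^D/(2\pi D^{D-1})\le C\sqrt D$ and
\[
\Psi(\zeta)=\zeta-1-\ln\zeta+\beta(\zeta),\qquad\beta(\zeta)=-t\ln\zeta+G(t/\zeta)/D .
\]

Replace $W$ by its Taylor polynomial of degree $n$. This does not change (\ref{inv}) up to order $t^n$. Let $|t|\le\delta/\ln n$; the constants $C$ in the next estimates do not depend on $\delta$. By (\ref{Gb}) and (\ref{wb}), both $G(t/\zeta)/D$ and the truncated $W(t/\zeta)$ are bounded by $C\delta$ for ${\rm Re}\,\zeta\ge1/2$. The integral now converges and is analytic in $t$.

By Rouch\'e's theorem $\Psi$ has exactly one critical point in $|\zeta-1|<1/4$. This point, $\zeta_*=1+O(\delta)$, is analytic in $t$. Shift the contour to $\zeta=\zeta_*+i\xi$. Then $\Psi(\zeta)-\Psi(\zeta_*)=i\xi-\ln(1+i\xi)+E(\xi)$, with
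\[
E(\xi)=\ln\frac{1+i\xi}{1+i\xi/\zeta_*}+\beta(\zeta_*+i\xi)-\beta(\zeta_*).
\]
In the strip $|{\rm Im}\,\xi|\le1/8$ we have $|E|\le C\delta\ln(2+|\xi|)$, and $E(0)=E'(0)=0$. Therefore $|E(\xi)|\le C\delta\ln(1+\xi^2)$ for real $\xi$.

Write the truncated right-hand side of (\ref{inv}) as $e^{D\Psi(\zeta_*)}\chi_n(t)$. The case $t=0$ shows that $B_D\int e^{iD\xi}(1+i\xi)^{-D}d\xi=1$. Hence, for $\delta$ small enough,
\[
|\chi_n-1|\le C\delta\sqrt D\int_{-\infty}^\infty\frac{1+D\ln(1+\xi^2)}{(1+\xi^2)^{D/4}}\,d\xi\le C\delta\le\frac14 .
\]

It remains to compute $\Psi_*(t)=\Psi(\zeta_*)$, and it suffices to do so for small $t$. By the scaling of $G$ we have $D\Psi=D(s-1)+G(t,s)$. The critical point $s_*$ is thus fixed by $\bar R=D$. According to (\ref{par}) this means $g=1+cy(1-y)/2$, and $t=gy/(1+y)$ becomes Eq.~(\ref{y}).

From (\ref{G}) we get $t\Psi_*'=s_*-t-1$. Differentiating $\bar R(t,s_*)=D$ with the help of ${\cal D}\bar R=-\bar R$ and (\ref{hydro}), we get $ts_*'=s_*-t-D/(uv)$. Together these give
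\[
t^2\Psi_*''=1-t-\frac{D}{uv}=1-\frac{gy}{1+y}-\frac{g^2}{(1+y)(1+cy)}=\frac{cy^2}{4}\Big(1+\frac{1-c}{1+cy}\Big).
\]
As $\Psi_*(0)=0$ and $\Psi_*'(0)=\ell+c/2$, we find $D\Psi_*=tD\ell+N^2\Lambda_c(t)$. The factor $e^{tD\ell}$ cancels, and for every $n\ge2$ we have shown that
\begin{equation}
m(t)\,e^{-N^2\Lambda_c(t)}=\chi_n(t)+O(t^{n+1}),\qquad|\chi_n(t)-1|\le\frac14\quad\text{for }|t|\le\frac{\delta}{\ln n}.
\label{key}
\end{equation}
The first relation means that the Taylor coefficients agree up to order $n$.

\subsection{The formula and its range of validity}

Take $n=5N^2$. For $\delta$ small enough we have $|\Lambda_c|\le1$ in the disc of (\ref{key}), and also $|m(t)|\le m(|t|)\le2e^{N^2}$ by Eq.~(\ref{real}) of Appendix B. The difference $me^{-N^2\Lambda_c}-\chi_n$ is then bounded by $e^{3N^2}$ and has a zero of order $n+1$. By the Schwarz lemma it is at most $e^{3N^2}2^{-n-1}\le1/4$ in the disc of half the radius.

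In this smaller disc $|me^{-N^2\Lambda_c}-1|\le1/2$. So $r=\ln(me^{-N^2\Lambda_c})=\sum_{k\ge1}r_kt^k$ is analytic, $|r|\le1$, and $|r_k|\le(C\ln N)^k$. By (\ref{key}), $r_k$ is also the $k$-th coefficient of $\ln\chi_{k+1}$, whence $|r_k|\le[C\ln(k+1)]^k$. We have proved our main result.

\medskip
\emph{There are absolute constants $\delta,C>0$ such that, for all $2\le N\le K$ and all complex $|t|\le t_N:=\delta/\ln N$,}
\begin{equation}
\big\langle e^{\,tNK(\ln N-H)}\big\rangle=\exp\big[N^2\Lambda_{N/K}(t)+r(t)\big],\qquad|r(t)|\le1 .
\label{main}
\end{equation}
\emph{The function $r$ is analytic, $r(0)=0$, and its Taylor coefficients satisfy}
\begin{equation}
|r_k|\le\big[C\ln(1+\min(k,N))\big]^k .
\label{rk}
\end{equation}

We decrease $\delta$ so that $Ct_N\ln(1+N)\le1/2$. Then every derivative of $r$ is bounded independently of the dimensions:
\begin{equation}
|r^{(j)}(t)|\le\sum_{k\ge j}k^j[C\ln(1+k)]^j\,2^{j-k}\le C_j\qquad\text{for }|t|\le t_N .
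\label{rj}
\end{equation}

The order of $t_N$ cannot be improved. A given component of the pure state has squared modulus at least $1/2$ with probability $2^{1-D}$. In this event $\varrho$ has an eigenvalue at least $1/2$, so $X\ge\frac12\ln N-\ln2$. It follows that $\ln m(4/\ln N)\ge D\ge N^2$ for large $N$, whereas $N^2\Lambda_c(4/\ln N)=O(N^2/\ln N)$. Thus (\ref{main}) fails at $t=4/\ln N$, and the logarithm cannot be omitted from (\ref{rk}). The obstruction is the separation of the largest eigenvalue described in \cite{NMV,FFPPY}.

\section{Distribution of the entropy}

In this section asymptotic statements refer to $N\to\infty$ and are uniform in $K\ge N$.

\subsection{Cumulants of arbitrary order}

Differentiating (\ref{main}) at zero we obtain, for all $k\ge2$ and all dimensions,
\begin{equation}
\kappa_k(H)=\frac{(-1)^k}{(NK)^k}\Big[N^2\Lambda_c^{(k)}(0)+k!\,r_k\Big].
\label{cum}
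\end{equation}
For $k=2,3$ the leading coefficients (\ref{low}) agree with the exact formulae of \cite{Var,Wei}. Since $\Lambda_c^{(k)}(0)>0$, the cumulant is exactly of order $K^{2-2k}$ for every fixed $c\in(0,1]$. This proves the conjecture of Wei \cite{Wei}. For the Hilbert--Schmidt measure, Eq.~(\ref{one}) gives the counterpart of $\av H\approx\ln N-1/2$ in every order:
\begin{equation}
\kappa_k(H)=(-1)^k\,\frac{(2k-3)!!}{2k(k-1)}\,N^{2-2k}+O_k(N^{-2k}).
\end{equation}

\subsection{Corrections to the Gaussian law}

By (\ref{cum}), the variance of $DX$ is $N^2(2-c)/4+O(1)$. Let $Z=(\av H-H)/\sqrt{\kappa_2(H)}$. Its cumulants are $\gamma_k=O_k(N^{2-k})$. The Edgeworth density $q_J$ of order $J$ is defined by its Fourier transform,
\[
\hat q_J(\xi)=e^{-\xi^2/2}\sum_{j=0}^J[\varepsilon^j]\exp\Big(\sum_{k\ge3}\varepsilon^{k-2}\gamma_k\frac{(i\xi)^k}{k!}\Big),
\]
where $[\varepsilon^j]$ extracts a coefficient. The $j$-th term of $q_J$ is the standard Gaussian density $\varphi$ times a polynomial of degree at most $3j$, with coefficients $O_j(N^{-j})$. In particular $q_1(z)=\varphi(z)[1+\gamma_3(z^3-3z)/6]$.

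Let $\Pi$ and $\phi$ be the distribution function and the characteristic function of $Z$. Esseen's inequality \cite{Fel} states that, for every $\Xi>0$,
\begin{equation}
\sup_z\Big|\Pi(z)-\int_{-\infty}^zq_J\Big|\le\frac1\pi\int_{-\Xi}^{\Xi}\frac{|\phi-\hat q_J|}{|\xi|}\,d\xi+\frac{24\sup|q_J|}{\pi\Xi}.
\label{ess}
\end{equation}
We take $\Xi=N^{J+1}$ and distinguish three ranges.
\begin{itemize}
\item For $|\xi|\le N^{1/4}$, Eqs.~(\ref{main}) and (\ref{rj}) show that $\ln\phi$ differs from its Taylor polynomial of degree $J+2$ by $O_J(|\xi|^{J+3}N^{-J-1})$. Expanding the exponential gives $|\phi-\hat q_J|\le C_JN^{-J-1}|\xi|e^{-\xi^2/4}$.
\item For $N^{1/4}\le|\xi|\le\delta N/\ln N$ we have $\ln\phi=-\xi^2/2+O(|\xi|^3/N)$, so $|\phi|\le e^{-\xi^2/4}$.
\item For larger $|\xi|$, Eq.~(\ref{imag}) of Appendix B gives $|\phi|\le Ce^{-\delta N/\ln N}$.
\end{itemize}
Hence (\ref{ess}) is $O_J(N^{-J-1})$ for every $J$.

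To pass to densities we use convexity. The weight $(\det\varrho)^\alpha$ is log-concave and $X$ is a convex function of $\varrho$. Marginals of log-concave functions are log-concave \cite{Pre}, so $\ln\Pi$ is concave. As $\Prob(X=0)=0$, the variable $Z$ has a density $p$. For $h>0$ and almost every $z$ with $\Pi(z-h)>0$, concavity gives
\begin{equation}
\Pi(z)\ln\frac{\Pi(z+h)}{\Pi(z)}\le h\,p(z)\le-\Pi(z)\ln\frac{\Pi(z-h)}{\Pi(z)} .
\label{conc}
\end{equation}

Put $q=q_{4J+4}$, $\epsilon=N^{-4J-5}$ and $h=\sqrt\epsilon$. The previous step gives $\Pi(z\pm h)-\Pi(z)=\pm hq(z)+O_J(\epsilon)$. Wherever $\Pi(z)\ge\epsilon^{1/4}$, both bounds in (\ref{conc}) equal $hq(z)+O_J(\epsilon^{3/4})$, so $|p-q|\le C_J\epsilon^{1/4}$. The remaining values of $z$ have probability at most $\epsilon^{1/4}$. For large $N$ we have $q\ge0$ on $|z|\le N^{1/4}$, while outside this interval $p$ and $|q|$ have mass $O_J(\epsilon)$. Therefore
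\[
\int|p-q|=2\int(p-q)_+\le C_J(N\epsilon)^{1/4}=C_JN^{-J-1}.
\]
Since also $\int|q-q_J|\le C_JN^{-J-1}$, \emph{the Edgeworth expansion holds in total variation to every order $J$:}
\begin{equation}
\int_{-\infty}^\infty|p(z)-q_J(z)|\,dz=O_J(N^{-J-1}).
\end{equation}

Let us take $J=1$. From (\ref{low}), $\gamma_3=2(4-5c+2c^2)(2-c)^{-3/2}/N+O(N^{-3})$. Moreover $\int|z^3-3z|\varphi\,dz=2(1+4e^{-3/2})/\sqrt{2\pi}$. The total variation distance between the law of $H$ and the Gaussian law with the same mean and variance is thus
\begin{equation}
\frac12\int|p-\varphi|=\frac{1+4e^{-3/2}}{3\sqrt{2\pi}}\;\frac{4-5c+2c^2}{(2-c)^{3/2}}\;\frac1N+O(N^{-2}).
\end{equation}
This proves the O'Rourke--Wei conjecture with its exact rate and without any assumption on $N/K$. For the Hilbert--Schmidt measure the distance is about $0.252/N$.

\subsection{Probability of large fluctuations}

For real $t$ with $0<|t|\le t_N/2$ put $X_t=c\Lambda_c'(t)$ and $\nu=N|t|\sqrt{\Lambda_c''(t)}$. Let ${\cal P}_t$ denote $\Prob(X\ge X_t)$ if $t>0$, and $\Prob(X\le X_t)$ if $t<0$. We apply Cram\'er's change of measure, as is standard for estimates of the type (\ref{main}) \cite{Fel,FMN}.

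Let $\av{\cdot}_t$ be the average with the weight $e^{tDX}/m(t)$, and let $Y=tD(X-X_t)/\nu$. Then
\[
{\cal P}_t=m(t)\,e^{-tDX_t}\,\av{e^{-\nu Y}{\bf 1}_{Y\ge0}}_t .
\]
By (\ref{main}) and (\ref{rj}), $\ln\av{e^{i\xi Y}}_t=-\xi^2/2+O\big((|\xi|+|\xi|^3)/N\big)$ for $|\xi|\le\delta N/\ln N$. Esseen's inequality shows that the distribution function of $Y$ under $\av{\cdot}_t$ is within $O(\ln N/N)$ of the Gaussian one.

Integrating by parts, we find that the last average is $e^{\nu^2/2}\int_\nu^\infty\varphi+O(\ln N/N)$. Its first term is at least $\delta/(1+\nu)$. Since $r(t)=O(\nu/N)$, we conclude that
\begin{equation}
{\cal P}_t=e^{-N^2[t\Lambda_c'(t)-\Lambda_c(t)]}\;e^{\nu^2/2}\int_\nu^\infty\varphi(z)\,dz\;\Big[1+O\Big(\frac{(1+\nu)\ln N}{N}\Big)\Big].
\end{equation}
The number $\nu$ measures the deviation in units comparable to the standard deviation. The relative error tends to zero, in both tails, as long as $\nu=o(N/\ln N)$. For $c=1$ and $t<0$ the function $X_t$ coincides with the Coulomb gas prediction of \cite{FFPPY} at inverse temperature $-t$.

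There is also a bound for all dimensions and all deviations. Equations (\ref{main}) and (\ref{rj}) give $\ln\av{e^{tD(X-\av X)}}\le CN^2t^2$ for real $|t|\le t_N$. Markov's inequality with $|t|=\min\{D\epsilon/(2CN^2),t_N\}$ yields
\begin{equation}
\Prob\big(|H-\av H|\ge\epsilon\big)\le2\exp\Big[-\delta\min\Big(K^2\epsilon^2,\frac{NK\epsilon}{\ln N}\Big)\Big].
\end{equation}
As only $\epsilon\le\ln N$ is relevant, this exponent is never of smaller order than that of \cite{HLW}. For small deviations it is larger by a factor of order $(K/N)\ln^2N$.

\section{Concluding remarks}

We have computed the generating function of the entanglement entropy under all induced measures, up to a bounded factor, in a disc of the largest possible order. The known behaviour $\ln N-1/2$ of the mean is its first Taylor coefficient. The other coefficients give all cumulants, and with two further estimates they give the density to any order in $1/N$. The bounds hold equally for the Hilbert--Schmidt measure and for an arbitrarily large environment. We have not computed the absolute constants.

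Our method does not locate the constant in the threshold $t\sim1/\ln N$, nor does it describe the crossover there. It is also restricted to complex states. The Bures measure satisfies a lattice equation of a similar type \cite{HWWF}, and it is natural to ask whether a maximum principle controls its cumulants as well.

\appendix

\section{Positivity of the limiting cumulants}

Call a power series nonnegative if all its coefficients are. The case $c=0$ is explicit, so let $0<c\le1$. For $L=\ln(1+y)$, Eq.~(\ref{y}) gives $dt/dL=(1-c)e^{-L}+c(2e^L-e^{2L})$. The rule $L''=-L'^3\,d^2t/dL^2$ can then be written as
\[
L''=(1-c)L'^2+c\,b(L)L'^3,\qquad b(L)=(1-c)e^{-L}-(4-2c)e^L+(3-c)e^{2L}.
\]
Here $b(0)=0$ and $b^{(j)}(0)\ge1+c$ for $j\ge1$. As $L(0)=0$ and $L'(0)=1$, the series $L(t)$ is nonnegative by induction on its coefficients. Hence $e^t-1\ll e^L-1=y$.

Next, the series
\[
y''/y'-cy'=L'\big[\,2-2c+c\,\{b(L)L'-(e^L-1)\}\big]
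\]
is nonnegative, because $b^{(j)}(0)\ge1$ for $j\ge1$. The function $f=y'/(1+cy)$ satisfies $f(0)=1$ and $f'=(y''/y'-cy')f+c^2yf^2$, so it is nonnegative too. The same then holds for
\[
\frac{y^2}{1+cy}=\frac4{c^2}\sinh^2\Big(\frac c2\int_0^tf\Big).
\]
By (\ref{Lambda}), $(e^t-1)^2/(4t^2)\ll\Lambda_c''$. All coefficients of the series on the left are strictly positive.

\section{Bounds on the real and imaginary axes}

\subsection{Real axis}

Let $h(w)=w\ln w-w+1$. In terms of the singular values $\sigma_j=\sqrt{\lambda_j}$ of the state we have $X=N^{-1}\sum_jh(N\sigma_j^2)$. We use this expression on the whole unit ball.

For $0<w\le N$ one has $w\ln^2w\le(2+\ln N)h(w)$. To see it, put $w=e^\tau$. If $\tau\le0$, then $h=\int_\tau^0|\theta|e^\theta d\theta\ge\tau^2e^\tau/2$. If $\tau\ge0$, then $(2+\tau)h-\tau^2e^\tau=\int_0^\tau h(e^\theta)\,d\theta\ge0$.

Consequently $|\nabla_\sigma X|^2\le4(2+\ln N)X$. Singular values are $1$-Lipschitz in the Hilbert--Schmidt norm, so $\sqrt X$ has Lipschitz constant at most $\sqrt{2+\ln N}$ on the sphere $S^{2D-1}$. Let $\mu$ be its median. L\'evy's inequality \cite{Led} gives, for $\epsilon>0$,
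\[
\Prob(\sqrt X>\mu+\epsilon)\le\exp[-(D-1)\epsilon^2/(2+\ln N)] .
\]
Moreover $\mu^2\le2\av X\le2(N\av{{\rm Tr}\varrho^2}-1)\le2c$. Using $X\le2\mu^2+2(\sqrt X-\mu)_+^2$ we obtain
\begin{equation}
m(t)\le2e^{4tN^2}\le2e^{N^2}\qquad\text{for }0\le t\le\frac{1}{16+8\ln N}.
\label{real}
\end{equation}

\subsection{Imaginary axis}

We deform the contours of integration, following an idea used by Johansson for the classical groups \cite{Joh}. Let $t>0$, and write $m(it)$ as an integral over (\ref{lag}). The function $X=\ln N+\sum_j\lambda_j\ln\lambda_j$, with $\lambda_j=x_j/\sum_kx_k$, is analytic and bounded for $|\arg x_j|<\pi/4$. We may therefore replace each $x_j$ by $x_je^{i\theta(x_j)}$, where
\[
\theta(x)=N^{-1}\max\big\{-\sqrt c,\ \min\{\sqrt c,\ \ln(x/K)\}\big\}.
\]

Since $xx'\ln^2(x/x')\le(x-x')^2$, each factor $|x_j-x_k|^2$ is multiplied by at most $1+N^{-2}$. Each line element is multiplied by at most $(1+N^{-2})^{1/2}$. As $\theta^2\le1/D$, the exponential weight is multiplied by at most $e^{R/(2D)}$. If $\tilde X$ denotes the value of $X$ on the new contour, then
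\begin{equation}
|m(it)|\le e^{1/2}\,\big\langle e^{R/(2D)}\,e^{-tD\,{\rm Im}\tilde X}\big\rangle .
\label{def}
\end{equation}

Let $\vartheta_j=\theta(x_j)-\arg\sum_k\lambda_ke^{i\theta(x_k)}$. Then $|\vartheta_j|\le1$, $\sum_j\lambda_j\sin\vartheta_j=0$ and $b_0=\sum_j\lambda_j\cos\vartheta_j\in(0,1]$. A direct computation gives
\[
b_0\,{\rm Im}\tilde X=\frac12\sum_{j,k}\lambda_j\lambda_k(\sin\vartheta_j-\sin\vartheta_k)\ln\frac{\lambda_j}{\lambda_k}+\sum_j\lambda_j(\vartheta_j\cos\vartheta_j-\sin\vartheta_j).
\]
Put
\[
{\cal V}=\sum_j\lambda_j\sin^2\vartheta_j=\frac12\sum_{j,k}\lambda_j\lambda_k(\sin\vartheta_j-\sin\vartheta_k)^2 .
\]
As a function of $\ln\lambda_j$, the quantity $\sin\vartheta_j$ is nondecreasing with slope at most $1/N$. The first term above is therefore at least $N{\cal V}$. The second is at least $-{\cal V}$, because $|\vartheta\cos\vartheta-\sin\vartheta|\le|\vartheta|^3/3\le\sin^2\vartheta$. Thus ${\rm Im}\tilde X\ge(N-1){\cal V}\ge0$.

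It remains to bound ${\cal V}$ from below. If $N\to\infty$ and $N/K\to c\in[0,1]$, the mean distribution of $z=(x_j-K)/\sqrt D$ converges to the law with density
\[
\frac{\sqrt{4-(z-\sqrt c)^2}}{2\pi(1+\sqrt c\,z)}.
\]
This is the Marchenko--Pastur law, or the semicircle law for $c=0$ \cite{MP}. The density is bounded below on $[-1/2,1/2]$, uniformly in $c$. By compactness, for large $N$ and any $K$, each of the intervals $I_\pm=\{x:\pm z\in[1/4,1/2]\}$ contains on average at least $2\delta N$ eigenvalues.

The Laguerre ensemble is determinantal with a Hermitian kernel, so the number of eigenvalues in an interval is distributed as a sum of independent Bernoulli variables \cite{HKPV}. By Chernoff's bound, outside an event of probability $Ce^{-\delta N}$ both intervals contain at least $\delta N$ eigenvalues, and also $R\le2D$.

In that case $\lambda_j\ge1/(4N)$ for $x_j\in I_\pm$, and $\sin\vartheta_j-\sin\vartheta_k\ge\sqrt c/(8N)$ for $x_j\in I_+$, $x_k\in I_-$. It follows that ${\cal V}\ge\delta c/N^2=\delta/D$, so that $D\,{\rm Im}\tilde X\ge\delta N$. We apply the Cauchy--Schwarz inequality to (\ref{def}), with $\av{e^{R/D}}=(1-1/D)^{-D}\le4$, and use $m(-it)=\overline{m(it)}$. For large $N$, all $K\ge N$ and all real $t$ this gives
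\begin{equation}
|m(it)|\le C\big(e^{-\delta N|t|}+e^{-\delta N}\big).
\label{imag}
\end{equation}

\end{document}
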